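\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Tot}{Tot}

\title[Descent of compact generation]{Descent of compact generation\\ for ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that compact generation of a linear category over a commutative ring spectrum can be checked on an fppf cover. The same holds for the existence of a single compact generator, and for compact generation of $t$-structures. We also show that fppf covers of ring spectra need not have quasi-finite refinements, so the known proof for simplicial commutative rings cannot be carried over. Over ordinary rings, the method extends to covers that are not flat, including all $h$-covers of regular rings.
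\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What is known}

The derived category of a quasi-compact quasi-separated scheme has a compact generator \cite{BvdB}. The proof glues local generators, by a method going back to \cite{TT,Neeman}. To\"en turned this into a general principle. If a linear category over a simplicial commutative ring has a compact generator fppf locally, then it has one globally \cite{Toen}. This is the main step in representing Brauer classes by derived Azumaya algebras. Hall and Rydh developed a version for quasi-finite flat covers of algebraic stacks \cite{HR}.

For commutative ring spectra, the principle is known for \'etale covers. Lurie proved this for compact generation \cite{DAG11,SAG}, and Antieau and Gepner proved it for a single generator \cite{AG}. To our knowledge, the fppf case has remained open.

The difficulty lies in the first step of To\"en's argument. Following Grothendieck \cite[17.16.2]{EGA}, he refines an fppf cover by a quasi-finite flat one, which is obtained by dividing out a regular sequence. For a commutative ring spectrum $B$ and $f\in\pi_0B$, the cofiber $B/f$ need not be a ring. A familiar example is the mod $2$ Moore spectrum.

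\subsection{What we do}

\subsubsection{Flat covers}

A map of $\mathbb{E}_\infty$-rings $A\to B$ is an \emph{fppf cover} if $\pi_0A\to\pi_0B$ is faithfully flat and finitely presented, and $\pi_*A\otimes_{\pi_0A}\pi_0B\to\pi_*B$ is an isomorphism. We write $\C_B$ for the base change of an $A$-linear category $\C$. Our main result settles the fppf case.

\begin{theorem}\label{thm:fppf}
Let $A\to B$ be an fppf cover of $\mathbb{E}_\infty$-rings.
\begin{enumerate}
\item An $A$-linear category $\C$ is compactly generated if and only if $\C_B$ is compactly generated.
\item An $A$-linear category $\C$ has a compact generator if and only if $\C_B$ has one.
\item If $A$ is connective, an $A$-linear aisle $\C$ is compactly generated if and only if $\C_B$ is compactly generated.
\end{enumerate}
\end{theorem}

There is no Noetherian hypothesis on $A$ and no dualizability hypothesis on $\C$. Part (3) is the version for $t$-structures; see \S\ref{sec:linear} for the terminology. We make no claim about faithfully flat maps that are not finitely presented.

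One might hope to repair the classical argument by choosing the quasi-finite refinement more carefully. This is impossible.

\begin{proposition}\label{prop:nosection}
There is an fppf cover $A\to B$ of connective $\mathbb{E}_\infty$-rings with the following property. If $C$ is an $\mathbb{E}_\infty$-$B$-algebra that is flat over $A$, and $\pi_0C$ is quasi-finite over $\pi_0A$, then $C=0$.
\end{proposition}

Our proof of Theorem \ref{thm:fppf} keeps Grothendieck's regular sequence, but uses its Koszul complex only as a module. \'Etale locally on $A$, this produces a nonzero $B$-module that is finite free over $A$ (Proposition \ref{prop:module}). Tensoring with this module carries compact generators of $\C_B$ to compact generators of $\C$. No multiplication on it is needed.

\subsubsection{Perfect covers}

Once a module takes the place of a refinement, flatness becomes less important. A map of ordinary rings $R\to S$ is \emph{perfect} if $S$ is a quotient of a polynomial ring $R[x_1,\dots,x_n]$ and is perfect as a module over it.

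\begin{theorem}\label{thm:perfect}
Let $R\to S$ be a perfect map of commutative rings such that $\Spec S\to\Spec R$ is surjective. Let $\C$ be an $R$-linear category. Assume that $R\to S$ is descendable, or that $\C$ is dualizable. If $\C_S$ is compactly generated (resp.\ has a compact generator), then the same holds for $\C$.
\end{theorem}

For dualizable categories, this applies to maps such as $\mathbb{Z}\to\mathbb{Z}[1/p]\times\F_p$, along which linear categories do not satisfy descent. For arbitrary categories, it has the following consequence.

\begin{corollary}\label{cor:h}
Let $R$ be a regular Noetherian ring and let $R\to S$ be an $h$-cover. An $R$-linear category $\C$ is compactly generated (resp.\ has a compact generator) if and only if the same holds for $\C_S$.
\end{corollary}

Thus, over a regular ring, compact generation can be checked on the affine charts of any proper surjection. Blow-ups and alterations are examples that the fppf theorem of \cite{Toen} does not cover.

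\section{Preliminaries}

\subsection{Ring spectra}

We follow \cite{HA}, and all tensor products of modules over ring spectra are derived. For an $\mathbb{E}_\infty$-ring $B$ and $f_1,\dots,f_d\in\pi_0B$, set
\[
\Kos(B;f_1,\dots,f_d)=B/f_1\otimes_B\cdots\otimes_BB/f_d,
\]
where $B/f$ is the cofiber of multiplication by $f$. This is a perfect $B$-module, and its formation commutes with base change. When $B$ is discrete, it is the usual Koszul complex.

Every \'etale $\pi_0A$-algebra lifts uniquely to an \'etale $A$-algebra \cite[Theorem 7.5.0.6]{HA}. If $A$ is connective and $M$ is a connective $A$-module with $M\otimes_A\pi_0A=0$, then $M=0$. Indeed, this base change preserves the lowest nonzero homotopy group.

\subsection{Linear categories}\label{sec:linear}

\subsubsection{Categories and aisles}

An \textbf{$A$-linear category} is a $\Mod_A$-module in presentable $\infty$-categories. These are stable, and they form a symmetric monoidal $\infty$-category $\Cat_A$.

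For connective $A$, an \textbf{$A$-linear aisle} is a Grothendieck prestable $\infty$-category that is a module over the category $\Mod_A^{\mathrm{cn}}$ of connective modules. These are the prestable $A$-linear $\infty$-categories of \cite[Appendix D]{SAG}. They are the connective parts of accessible, right complete $t$-structures on $A$-linear categories that are compatible with filtered colimits.

In either setting, $\C$ is \textbf{compactly generated} if every object is a filtered colimit of compact objects. In the stable case, this is equivalent to the existence of a set $\mathcal{G}$ of compact objects with $\mathcal{G}^\perp=0$. Here $\mathcal{G}^\perp$ consists of the objects that receive no nonzero map from any shift of an object of $\mathcal{G}$. We say that $\C$ \textbf{has a compact generator} if $\mathcal{G}$ can be taken to consist of one object.

The base change $\C_B$ is the category of $B$-modules in $\C$. The forgetful functor $\C_B\to\C$ is conservative and preserves colimits. Hence, its left adjoint takes compact generators to compact generators. This proves the ``only if'' direction of every statement in the introduction.

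\subsubsection{\'Etale descent}

We use the following result of Lurie and Antieau--Gepner.

\begin{theorem}\label{thm:etale}
The three assertions of Theorem \ref{thm:fppf} hold when $A\to B$ is a faithfully flat \'etale map of connective $\mathbb{E}_\infty$-rings.
\end{theorem}

See \cite[Theorem 6.1]{DAG11} for (1), \cite[\S 6]{AG} for (2), and \cite[Theorem D.5.3.1]{SAG} for (3). The descent hypothesis imposed on linear categories in \cite{AG} is automatic, by \cite[Theorem 5.4]{DAG11}.

\subsubsection{Dualizability}\label{sec:dual}

A presentable stable $\infty$-category $\D$ is \textbf{dualizable} if and only if it admits a fully faithful functor to a compactly generated stable $\infty$-category that has a colimit-preserving right adjoint. For $\D\in\Cat_R$, this is equivalent to being a dualizable object of $\Cat_R$. See \cite[\S D.7]{SAG} and \cite[\S 1]{Efimov}.

A map $R\to S$ is \textbf{descendable} if $R$ belongs to the thick tensor ideal of $\Mod_R$ generated by $S$. In this case, base change gives a symmetric monoidal equivalence
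\begin{equation}\label{eq:descent}
\Cat_R\simeq\Tot\bigl(\Cat_{S^{\otimes_R(\bullet+1)}}\bigr)
\end{equation}
by \cite[Proposition 3.45]{Mathew}. Every $h$-cover of Noetherian rings is descendable \cite[Proposition 11.25]{BS}.

\subsection{Slicing}\label{sec:slicing}

We need two facts about a finitely presented map of ordinary rings $R\to S$. Let $\mathfrak{q}\subseteq S$ be a prime lying over $\mathfrak{p}\subseteq R$.

\begin{enumerate}
\item[(S1)] Suppose that $S$ is flat over $R$, and that $f_1,\dots,f_d\in\mathfrak{q}$ form a regular sequence in $S_\mathfrak{q}/\mathfrak{p}S_\mathfrak{q}$. Then there is $g\notin\mathfrak{q}$ such that $S_g/(f_1,\dots,f_d)$ is flat over $R$ and is resolved by $\Kos(S_g;f_1,\dots,f_d)$ \cite[11.3.8]{EGA}.
\item[(S2)] Suppose that $R\to S$ is quasi-finite at $\mathfrak{q}$. Then there are an \'etale map $R\to R'$, a prime $\mathfrak{p}'$ over $\mathfrak{p}$, and a decomposition $R'\otimes_RS=T\times T'$ such that $T$ is finite over $R'$ and has a prime over $\mathfrak{p}'$ \cite[18.12.1]{EGA}.
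\end{enumerate}

\section{Transfer}

Throughout this section, $A\to B$ is a map of $\mathbb{E}_\infty$-rings, and $K$ is a $B$-module that is perfect as an $A$-module. Set $K^*=\Hom_A(K,A)$, which is again a $B$-module.

\begin{lemma}\label{lem:transfer}
Let $\C$ be an $A$-linear category. The functor
\[
F=K\otimes_B-\colon\C_B\to\C
\]
is left adjoint to $G=K^*\otimes_A-$, and it preserves compact objects. If $\mathcal{G}$ is a set of compact generators of $\C_B$, then
\[
F(\mathcal{G})^\perp=\{M\in\C\mid K^*\otimes_AM=0\}.
\]
\end{lemma}

\begin{proof}
First, take $\C=\Mod_A$. The right adjoint of $F$ is $\Hom_A(K,-)$. Since $K$ is dualizable over $A$, the natural map $K^*\otimes_AM\to\Hom_A(K,M)$ is an equivalence for every $M$. So the right adjoint preserves colimits, and its lax $\Mod_A$-linear structure is strong. The two functors, the unit, and the counit are therefore all $\Mod_A$-linear. Tensoring them with $\C$ over $\Mod_A$ gives the adjunction in general.

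As $G$ preserves colimits, $F$ preserves compact objects. Finally, $M\in F(\mathcal{G})^\perp$ if and only if $GM\in\mathcal{G}^\perp=0$.
\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $A$ and $B$ are connective, and that $K\simeq A^n$ as an $A$-module for some $n\geq1$. Then the three assertions of Theorem \ref{thm:fppf} hold for $A\to B$.
\end{lemma}

\begin{proof}
We have $K^*\otimes_AM\simeq M^n$ in $\C$. Hence, Lemma \ref{lem:transfer} shows that $F$ takes a set of compact generators to a set of compact generators. This proves (1) and (2).

For (3), both $K$ and $K^*$ are connective. So the adjunction restricts to a $\Mod_A^{\mathrm{cn}}$-linear adjunction between $\Mod_B^{\mathrm{cn}}$ and $\Mod_A^{\mathrm{cn}}$. Tensoring with an $A$-linear aisle $\C$ again gives adjoint functors $F$ and $G$ that preserve colimits, and $F$ preserves compact objects.

The counit $FGM\to M$ is obtained by tensoring $M$ with the evaluation map $K\otimes_BK^*\to A$. This map is surjective on $\pi_0$, because a basis vector and its dual evaluate to $1$. It therefore has an $A$-linear section, and every $M\in\C$ is a retract of $FGM$.

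If $\C_B$ is compactly generated, then $GM$ is a filtered colimit of compact objects, and so is $FGM$. The filtered colimits of compact objects form the essential image of the fully faithful functor $\operatorname{Ind}(\C^\omega)\to\C$. This image is closed under retracts, because $\operatorname{Ind}(\C^\omega)$ is idempotent complete. Thus, it contains $M$.
\end{proof}

\section{Flat covers}

\begin{proposition}\label{prop:module}
Let $A\to B$ be an fppf cover of connective $\mathbb{E}_\infty$-rings. There are a faithfully flat \'etale map $A\to A'$ and an $(A'\otimes_AB)$-module whose underlying $A'$-module is free of finite positive rank.
\end{proposition}

\begin{proof}
Set $R=\pi_0A$ and $S=\pi_0B$. Flatness gives $B\otimes_AR\simeq S$. Fix a prime $\mathfrak{p}$ of $R$.

The fiber $\Spec(S\otimes_R\kappa(\mathfrak{p}))$ is nonempty and of finite type over a field. Its Cohen--Macaulay locus is open and contains the generic points, so it contains a closed point $\mathfrak{q}$. Choose $f_1,\dots,f_d\in S$ that map to a system of parameters of $S_\mathfrak{q}/\mathfrak{p}S_\mathfrak{q}$. They form a regular sequence in that ring. Take $g$ as in (S1), and set $\overline{S}=S_g/(f_1,\dots,f_d)$. This algebra is flat and finitely presented over $R$, and it is quasi-finite at $\mathfrak{q}$.

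Applying (S2) to $\overline{S}$, we obtain an \'etale map $R\to R'$, a prime $\mathfrak{p}'$ over $\mathfrak{p}$, and a decomposition $R'\otimes_R\overline{S}=T\times T'$. The $R'$-algebra $T$ is finite, flat, and finitely presented, and its fiber at $\mathfrak{p}'$ is nonzero. After inverting an element of $R'\setminus\mathfrak{p}'$, we may assume that $T$ is a free $R'$-module of rank $n\geq1$. Choose $e\in R'\otimes_RS_g$ mapping to $(1,0)\in T\times T'$. Since $R'$ is flat over $R$, we have
\begin{equation}\label{eq:koszul}
\Kos\bigl((R'\otimes_RS_g)[e^{-1}];f_1,\dots,f_d\bigr)\simeq T.
\end{equation}

Let $A'$ be the \'etale $A$-algebra with $\pi_0A'=R'$. Define the $(A'\otimes_AB)$-module
\[
K=\Kos\bigl((A'\otimes_AB)[g^{-1}][e^{-1}];f_1,\dots,f_d\bigr).
\]
It is connective, and \eqref{eq:koszul} says that $K\otimes_{A'}R'\simeq T$. In particular, $\pi_0K=T$. A basis of $T$ determines a map of $A'$-modules $(A')^n\to K$. Its cofiber is connective and vanishes after tensoring with $R'$, so it is zero. Hence, $K\simeq(A')^n$.

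As $\mathfrak{p}$ varies, the images of the maps $\Spec R'\to\Spec R$ form an open cover. Choose a finite subcover, with corresponding pairs $(A'_j,K_j)$. Replacing each $K_j$ by a direct sum of copies of itself, we may assume that the ranks agree. Then $\prod_jA'_j$ and $\prod_jK_j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fppf}]
We first reduce to connective rings. The map $\tau_{\geq0}A\to\tau_{\geq0}B$ is an fppf cover, and comparing homotopy groups shows that
\[
A\otimes_{\tau_{\geq0}A}\tau_{\geq0}B\simeq B.
\]
So, if we regard an $A$-linear category $\C$ as $\tau_{\geq0}A$-linear, its base change to $\tau_{\geq0}B$ is $\C_B$. The properties in (1) and (2) depend only on the underlying category. We may therefore assume that $A$ and $B$ are connective.

Choose $A'$ as in Proposition \ref{prop:module}, and set $B'=A'\otimes_AB$. Suppose that $\C_B$ has one of the three properties. Then $\C_{B'}$ has it by base change. Lemma \ref{lem:free}, applied to $A'\to B'$, shows that $\C_{A'}$ has it. By Theorem \ref{thm:etale}, so does $\C$.
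\end{proof}

\section{Perfect covers}

In this section, $R$ and $S$ are ordinary commutative rings. We construct a suitable module over each stratum of $\Spec R$, and then glue the resulting generators.

\begin{lemma}\label{lem:strata}
Let $R\to S$ be finitely presented and surjective on spectra. There are elements $g_1,\dots,g_r\in R$ generating the unit ideal and finitely generated ideals $J_1,\dots,J_r\subseteq S$ such that each map
\[
\Spec(S/J_i)_{g_i}\to\Spec R_{g_i}
\]
is finite and has image $V(g_1,\dots,g_{i-1})\cap\Spec R_{g_i}$.
\end{lemma}

\begin{proof}
By \cite[8.8.2 and 8.10.5]{EGA}, the map is a base change of a finite type map of Noetherian rings that is surjective on spectra. The conclusion is stable under base change, so we may assume that $R$ is Noetherian.

Suppose that $g_1,\dots,g_{i-1}$ have been chosen and that $Z=V(g_1,\dots,g_{i-1})$ is nonempty. Let $\mathfrak{p}$ be a generic point of $Z$. Let $J_i\subseteq S$ be a prime defining a closed point of the fiber over $\mathfrak{p}$. Then $R/\mathfrak{p}\subseteq S/J_i$ is a finite type extension of domains, and the extension of fraction fields is finite. Hence, there is $g_i\notin\mathfrak{p}$ such that it becomes finite after inverting $g_i$. We can also arrange that $g_i$ vanishes on all other irreducible components of $Z$. The image is then as claimed, by lying over.

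We have $V(g_1,\dots,g_i)\subsetneq Z$, so the process terminates.
\end{proof}

\begin{lemma}\label{lem:perfect}
Let $R\to S$ be perfect, and let $J=(f_1,\dots,f_d)\subseteq S$ be an ideal such that $S/J$ is finite over $R$. Then $K=\Kos(S;f_1,\dots,f_d)$ is perfect over $R$. Its support is the image of $\Spec S/J$ in $\Spec R$.
\end{lemma}

\begin{proof}
Write $S$ as a quotient of $P=R[x_1,\dots,x_n]$ that is perfect over $P$. Then $K$ is perfect over $P$. Since $S/J$ is finite, there are monic polynomials $p_j\in R[x_j]$ whose images lie in $J$. They form a regular sequence in $P$, and $P'=P/(p_1,\dots,p_n)$ is finite free over $R$. The complex $K\otimes_PP'$ is perfect over $P'$, hence over $R$.

Every element of $J$ acts null-homotopically on $K$. So $K\otimes_PP'\simeq K\otimes_P\Kos(P;p_1,\dots,p_n)$ has $K$ as a direct summand. Thus, $K$ is perfect over $R$. The assertion on supports holds because $H_0(K)=S/J$ and all homology modules of $K$ are killed by $J$.
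\end{proof}

The next lemma is an observation of Efimov \cite[\S 3]{Efimov}. We include a proof to keep track of the number of generators.

\begin{lemma}\label{lem:glue}
Let $\D$ be a dualizable stable $\infty$-category. Let $\mathcal{A}\subseteq\D$ be the localizing subcategory generated by a set of compact objects of $\D$. If $\mathcal{A}^\perp$ is compactly generated, then so is $\D$. If one generator suffices for each of $\mathcal{A}$ and $\mathcal{A}^\perp$, then $\D$ has a compact generator.
\end{lemma}

\begin{proof}
Embed $\D$ in a compactly generated stable $\infty$-category $\mathcal{T}$, with colimit-preserving right adjoint $\rho$. Compact objects of $\D$ are then compact in $\mathcal{T}$. Let $\mathcal{Q}\simeq\mathcal{T}/\mathcal{A}$ be the right orthogonal of $\mathcal{A}$ in $\mathcal{T}$. Both $\mathcal{Q}$ and $\mathcal{A}^\perp=\mathcal{Q}\cap\D$ are closed under colimits, and $\rho(\mathcal{Q})\subseteq\mathcal{A}^\perp$. Hence, every compact object $E$ of $\mathcal{A}^\perp$ is compact in $\mathcal{Q}$.

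By the Neeman--Thomason localization theorem \cite[Theorem 2.1]{Neeman}, $E\oplus E[1]$ is the image in $\mathcal{T}/\mathcal{A}$ of a compact object $\widetilde{E}$ of $\mathcal{T}$. In other words, there is a map $\widetilde{E}\to E\oplus E[1]$ whose fiber lies in $\mathcal{A}$. It follows that $\widetilde{E}$ belongs to $\D$, where it is compact.

Let $E$ run through compact generators of $\mathcal{A}^\perp$. The objects $\widetilde{E}$, together with the given generators of $\mathcal{A}$, have zero right orthogonal in $\D$. For the last assertion, take the direct sum of the two resulting objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Suppose first that $R\to S$ is descendable. The category $\C_S$ and all its base changes are compactly generated, hence dualizable. An object of a limit of symmetric monoidal $\infty$-categories is dualizable if all its components are \cite[Proposition 4.6.1.11]{HA}. So \eqref{eq:descent} shows that $\C$ is dualizable. It therefore suffices to treat dualizable $\C$.

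Choose $g_i$ and $J_i$ as in Lemma \ref{lem:strata}. For $0\leq i\leq r$, set
\[
\C^i=\{M\in\C\mid M[g_j^{-1}]=0\text{ for }1\leq j\leq i\}.
\]
The right adjoint of $\C^i\subseteq\C$ is given by tensoring with $\bigotimes_{j\leq i}\operatorname{fib}(R\to R_{g_j})$. It preserves colimits, so $\C^i$ is dualizable by \S\ref{sec:dual}. For the same reason, compact objects of $\C^i$ are compact in $\C^{i-1}$. We have $\C^0=\C$, and $\C^r=0$ because the $g_j$ generate the unit ideal.

We prove the desired property for $\C^i$ by descending induction. Let $\mathcal{E}$ be the right orthogonal of $\C^i$ in $\C^{i-1}$. By Lemma \ref{lem:glue}, it suffices to prove the property for $\mathcal{E}$.

Set $R'=R_{g_i}$ and $S'=S_{g_i}$. Then $\mathcal{E}$ consists of the objects $M\in\C_{R'}$ with $M[g_j^{-1}]=0$ for all $j<i$. Let $K$ be the Koszul complex over $S'$ on a finite set of generators of $J_i$. By Lemma \ref{lem:perfect}, it is perfect over $R'$, with support $V(g_1,\dots,g_{i-1})$.

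Let $\mathcal{G}$ be a set of compact generators of $\C_{S'}$, obtained from $\C_S$ by base change. By Lemma \ref{lem:transfer}, the objects $K\otimes_{S'}P$ with $P\in\mathcal{G}$ are compact in $\C_{R'}$. They lie in $\mathcal{E}$, because $K[g_j^{-1}]=0$ for $j<i$. We claim that they generate $\mathcal{E}$.

Suppose that $M\in\mathcal{E}$ is right orthogonal to them. By Lemma \ref{lem:transfer}, we have $K^*\otimes_{R'}M=0$. The perfect $R'$-complexes $L$ with $L\otimes_{R'}M=0$ form a thick subcategory. Perfect complexes over $R'$ with the same support generate the same thick subcategory \cite[Theorem 3.15]{Thomason}. Since $K^*$ and $K$ have the same support, we obtain
\[
\Kos(R';g_1,\dots,g_{i-1})\otimes_{R'}M=0.
\]
Now, if an object $N$ satisfies both $N/g=0$ and $N[g^{-1}]=0$, then $N=0$. Applying this for $g=g_{i-1},\dots,g_1$ in turn gives $M=0$. This proves the claim. If $\mathcal{G}$ has one element, we have found a single generator of $\mathcal{E}$, which completes the induction in both cases.
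\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:h}]
An $h$-cover is of finite type and surjective on spectra, and it is descendable by \S\ref{sec:dual}. Write $S$ as a quotient of a polynomial ring $P$ over $R$. Since $P$ is regular and Noetherian, every finitely generated $P$-module is perfect. So $R\to S$ is perfect, and Theorem \ref{thm:perfect} applies.
\end{proof}

\section{Quasi-sections}

It remains to construct an fppf cover with no quasi-finite flat refinement. We use the Dyer--Lashof operations $Q^s$ on the homotopy groups of $\mathbb{E}_\infty$-$\F_2$-algebras. They are natural and additive, and the Cartan formula gives
\begin{equation}\label{eq:cartan}
Q^{2s}(x^2)=(Q^sx)^2,\qquad Q^{2s+1}(x^2)=0.
\end{equation}
Let $B$ be the free $\mathbb{E}_\infty$-$\F_2$-algebra on a class $y$ of degree $0$. Then $\pi_*B=\Lambda[y]$, where $\Lambda$ is a polynomial algebra on certain classes $Q^Iy$ of positive degree. One of these generators is $t=Q^1y$. See \cite[Chapters III and IX]{BMMS}.

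\begin{proof}[Proof of Proposition \ref{prop:nosection}]
The algebra $B$ corepresents the functor $\Omega^\infty$, which takes values in groups under addition. So $B$ is a cogroup in $\mathbb{E}_\infty$-$\F_2$-algebras, and $y$ is primitive. Set $H=\pi_0B=\F_2[y]$. As we work over a field, $H^{\otimes n}$ is discrete and equals $\pi_0(B^{\otimes n})$. Hence, the truncation $B\to H$ is a map of cogroups, and $H$ coacts on $B$. Define $A$ to be the totalization of the cobar construction,
\[
A=\Tot\bigl(B\otimes_{\F_2}H^{\otimes\bullet}\bigr).
\]

By additivity, the generators $Q^Iy$ of $\Lambda$ are primitive. They map to zero in $H$ for degree reasons, so they are coinvariant. Thus, $\pi_*B=\Lambda\otimes H$ is a cofree $H$-comodule. Its cobar complex has cohomology $\Lambda$, concentrated in cosimplicial degree $0$. The Bousfield--Kan spectral sequence therefore collapses and gives $\pi_*A=\Lambda$. In particular, $A$ is connective, $\pi_0A=\F_2$, and $\pi_*B=(\pi_*A)[y]$. So $A\to B$ is an fppf cover.

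Let $C$ be an $\mathbb{E}_\infty$-$B$-algebra that is flat over $A$, with $\pi_0C$ quasi-finite over $\F_2$. Then $\pi_0C$ is a finite ring. Hence, $y^{2^a}=y^{2^b}$ in $\pi_0C$ for some $a<b$. Applying $Q^{2^a}$ and using \eqref{eq:cartan}, we find
\[
t^{2^a}=Q^{2^a}\bigl(y^{2^a}\bigr)=Q^{2^a}\bigl(y^{2^b}\bigr)=\Bigl(Q^1\bigl(y^{2^{b-a}}\bigr)\Bigr)^{2^a}=0
\]
in $\pi_*C$. However, flatness gives $\pi_*C=\Lambda\otimes_{\F_2}\pi_0C$, and $t^{2^a}$ is a nonzero element of $\Lambda$. This forces $\pi_0C=0$, and so $C=0$.
\end{proof}

\end{document}
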